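\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\centerline{\bf ON UNITARY CONJUGACY OF}
\centerline{\bf LAWRENCE-KRAMMER MATRICES}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Budney proved that the Lawrence-Krammer representation is unitary for suitable parameters, and deduced that two non-conjugate braids can have unitarily conjugate matrices. It is shown here that, for every fixed $n\geq 3$, one conjugacy class of the unitary group can contain the images of arbitrarily many conjugacy classes of $B_n$, though never of infinitely many. The braids can be taken pseudo-Anosov if $n$ is $3$, $12$, $14$ or at least $16$. It is also shown that for $n\geq 5$ the image, together with the scalars, has infinite index in the unitary group of Budney's form over $\Z[q^{\pm1},t^{\pm1}]$. The main tools are an iterated reversal of words and a construction of pseudo-Anosov braids whose matrices differ from the identity in rank two.
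\end{abstract}

\section{Introduction}

This paper compares the braid group with the unitary group in which the Lawrence-Krammer representation places it. The representation is faithful \cite{Bi2,Kr}. Budney \cite{Bu} constructed an invariant sesquilinear form and proved that it is definite for suitable unit complex numbers $q,t$. He deduced that conjugacy in the unitary group does not imply conjugacy in $B_n$, because a braid and its reverse always have conjugate matrices. Song \cite{So} also found the form and this symmetry. Marin \cite{Ma} and Stoimenow \cite{St} later proved that for generic definite parameters the image is dense in the unitary group.

Reversal identifies at most two conjugacy classes. This leaves open whether the unitary conjugacy class determines the conjugacy class of a braid up to reversal, or at least up to a number of possibilities depending only on $n$. Both statements are false for every $n\geq 3$. Theorem 3 gives $2^j$ pairwise non-conjugate braids of length $4^{j+1}$ whose matrices are all unitarily conjugate. One cannot replace arbitrarily many by infinitely many, as follows quickly from a theorem of Krammer (Proposition 2).

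The braids of Theorem 3 are pseudo-Anosov for $n=3$ and reducible otherwise. Theorem 4 gives arbitrarily large pseudo-Anosov families for $n=12$, $n=14$ and all $n\geq16$. We do not know whether such families exist for $4\leq n\leq 11$, $n=13$ or $n=15$.

One can also ask whether the form characterizes the image among matrices over $\Z[q^{\pm1},t^{\pm1}]$. For the Burau representation, questions of this kind are studied by Salter \cite{Sa}. Theorem 2 shows that for $n\geq5$ the answer is no, even up to scalars and finite index. We do not settle the cases $n=3,4$.

The idea of iterating one trace identity to obtain many words with the same trace is due to Horowitz \cite{Ho}, for $SL_2$. Nested reversals also describe the equalities among ribbon Schur functions \cite{BTW}. We apply the idea to a pair consisting of a unitary operator and a reflection. For large $n$ the work lies in finding a group of braids on which a half twist behaves like a reflection, and this is built from the kernel of the Burau representation.

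\section{Preliminaries on the representation and its form}

This section fixes notation and records three consequences of the defining matrices.

\stmt{Definition 1} Let $\Lambda=\Z[q^{\pm1},t^{\pm1}]$ and $s=-t$. The {\bf Lawrence-Krammer module} is the free $\Lambda$-module on $v_{j,k}$, $1\leq j<k\leq n$, with the action \cite[Proposition 1]{Bu}
\begin{equation}\label{LK}
\sigma_i v_{j,k}=\begin{cases}
qv_{i,k}+(q^2-q)v_{i,j}+(1-q)v_{j,k} & i=j-1,\\
v_{j+1,k} & i=j\neq k-1,\\
qv_{j,i}+(1-q)v_{j,k}+(q^2-q)s\,v_{i,k} & i=k-1\neq j,\\
v_{j,k+1} & i=k,\\
sq^2v_{j,k} & i=j=k-1,\\
v_{j,k} & \text{otherwise.}
\end{cases}
\end{equation}

Let $\Delta$ be the positive half twist. Write $f\preceq g$ if $f^{-1}g$ is a positive braid. This is a left-invariant lattice order on $B_n$. Let $\inf f$ be the largest $p$ with $\Delta^p\preceq f$, and $\sup f$ the smallest $p$ with $f\preceq\Delta^p$.

\stmt{Theorem 1} (a) \cite[Theorems 2 and 3]{Bu} The action preserves a sesquilinear form over $\Lambda$, which becomes a definite Hermitian form at suitable algebraically independent unit complex numbers $q,t$.

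(b) \cite[Theorem 6.1 and Lemma 3.2]{Kr} The lowest and highest exponents of $t$ in the matrix of a braid $f$ are $\inf f$ and $\sup f$.
\medskip

Krammer states (b) for the variable $s$ and a basis $x_{ij}$. The change of basis $v_{i,j}=q^{i+j}x_{ij}+(1-q)\sum_{i<l<j}q^{i+l}x_{il}$ does not involve $t$, so it does not affect the statement.

Fix $q,t$ as in (a). Let $V$ be the resulting complex vector space, with its invariant inner product $\langle\cdot,\cdot\rangle$, taken positive and linear in the first variable. A braid and its operator on $V$ are denoted by the same letter.

\stmt{Definition 2} Two braids are {\bf isospectral} if their matrices have the same characteristic polynomial over $\Lambda$.
\medskip

Since $q,t$ are algebraically independent, this holds if and only if the braids are conjugate in $U(V)$. Isospectral braids are also unitarily conjugate at any other parameters where the form is definite.

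Place the punctures $p_1,\dots,p_n$ at the vertices of a regular polygon in the disc. Take $\sigma_i$ to be the half twist along the side $p_ip_{i+1}$ in which $p_i$ passes on the inside. For $I=\{i_1<\dots<i_m\}$, let $D_I$ be a regular neighbourhood of the convex hull of the corresponding punctures. Let $B_I$ be the group of braids supported in $D_I$, and let $V_I$ be the span of the $v_{i,j}$ with $i,j\in I$.

We can pass from $\{1,\dots,m\}$ to $I$ by repeatedly replacing an element $i$ by an unoccupied $i+1$. The product $c_I$ of the corresponding $\sigma_i$ carries $D_{\{1,\dots,m\}}$ to $D_I$. Hence $B_I=c_IB_mc_I^{-1}$, and (\ref{LK}) gives
\begin{equation}\label{shift}
c_Iv_{j,k}=v_{i_j,i_k}\qquad(1\leq j<k\leq m).
\end{equation}

The Burau representation of $B_m$ is given by $\sigma_ie_i=e_{i+1}$ and $\sigma_ie_{i+1}=qe_i+(1-q)e_{i+1}$, the other basis vectors being fixed. Its kernel $K_m$ consists of pure braids of exponent sum zero. It is non-trivial for $m\geq5$ \cite{Bi1}. Put $K_I=c_IK_mc_I^{-1}$. This is a subgroup of $K_n$ and is normal in $B_I$.

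\stmt{Lemma 1} The subspace $V_I$ is $B_I$-invariant, and $V/V_I$ is a direct sum of Burau representations and trivial representations of $B_I$. If $h\in K_I$, then $h-1$ has image in $V_I$ and vanishes on $V_I^\perp$.

\stmt{Proof} By (\ref{shift}) we may take $I=\{1,\dots,m\}$. Invariance is read from (\ref{LK}). For each $k>m$, the vectors $v_{1,k},\dots,v_{m,k}$ transform modulo $V_I$ like $e_1,\dots,e_m$. The $v_{j,k}$ with $j>m$ are fixed. Thus $(h-1)V\subset V_I$ for $h\in K_I$. As $h$ is unitary, $\ker(h-1)$ is the orthogonal complement of $(h-1)V$.\done

\stmt{Definition 3} The sets $I,J$ are {\bf linked} if $I=I_1\cup I_2$ and $J=J_1\cup J_2$ with non-empty $I_1<J_1<I_2<J_2$. Define a linear functional $F_I$ on $V_I$ by $F_I(v_{i,j})=1$ if $i\in I_1$ and $j\in I_2$, and $F_I(v_{i,j})=0$ otherwise. Let $\phi_I\in V_I$ be the vector with $F_I=\langle\cdot,\phi_I\rangle$. Define $F_J$ and $\phi_J$ in the same way.

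\stmt{Lemma 2} If $I,J$ are linked, then for all $v\in V_I$ and $w\in V_J$
$$\langle v,w\rangle=\langle v_{1,3},v_{2,4}\rangle\,F_I(v)\,\overline{F_J(w)}.$$

\stmt{Proof} By (\ref{shift}), for four distinct indices $\langle v_{i,j},v_{k,l}\rangle$ depends only on their relative order. We have $v_{1,2}\perp v_{3,4}$, since these are eigenvectors of $\sigma_1$ with eigenvalues $sq^2$ and $1$. Using $\sigma_2$ gives $v_{2,3}\perp v_{1,4}$. So only crossing chords contribute. A chord of $I$ crosses a chord of $J$ exactly when the first joins $I_1$ to $I_2$ and the second joins $J_1$ to $J_2$.\done

The braid $\delta=\sigma_{n-1}\cdots\sigma_1$ rotates the polygon by one step, and $\delta^n=\Delta^2$ is central.

\stmt{Lemma 3} We have $\delta v_{i,j}=q^2v_{i-1,j-1}$ for $i>1$, and $\delta v_{1,j}=sq^2v_{j-1,n}$. In particular $\Delta^2$ acts as the scalar $s^2q^{2n}$.

Suppose $n=2l$, and put $a=\delta^l$ and $\lambda=sq^n$. Define a functional $F$ on $V$ by $F(v_{i,j})=1$ if $i\leq l<j$, and $F(v_{i,j})=0$ otherwise. Then $a^2=\lambda^2$ on $V$, and $F\circ a=\lambda F$.

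\stmt{Proof} For $i>1$, the braid $\sigma_{j-2}\cdots\sigma_1$ sends $v_{i,j}$ to
$$qv_{i-1,j}+(q^2-q)v_{i-1,j-1}+(1-q)v_{j-1,j}.$$
Then $\sigma_{j-1}$ sends this to $q^2v_{i-1,j-1}$, which the remaining factors fix. The braid $\sigma_{j-2}\cdots\sigma_1$ sends $v_{1,j}$ to $v_{j-1,j}$, and the remaining factors send this to $sq^2v_{j-1,n}$.

Thus $a$ permutes the basis up to scalars, shifting indices by $l$ modulo $n$. This preserves the condition $i\leq l<j$. When that condition holds, exactly one of the $l$ steps contributes a factor $s$.\done

\section{Words and braids built from a reflection}

Section 3.1 constructs the words that we shall use. Section 3.2 collects facts on pseudo-Anosov maps. Section 3.3 finds braids to substitute into the words when $n$ is large.

\subsection{Iterated reversal}

For a positive word $w$ in two letters $L,R$, let $w^{\rev}$ be $w$ read backwards. Let $w^*$ be $w^{\rev}$ with the two letters interchanged. Define
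$$S_0=\{L\},\qquad S_{j+1}=\{www^*w,\ ww^*ww : w\in S_j\},\qquad T_j=\{w^3w^*:w\in S_j\}.$$

\stmt{Lemma 4} The set $T_j$ consists of $2^j$ words of length $4^{j+1}$, no two of which are cyclic permutations of each other.

\stmt{Proof} By induction each $w\in S_j$ has length $\ell=4^j$, and begins and ends with $L$. So $w^*$ begins and ends with $R$. In particular $w\neq w^*$, and it follows that $|S_j|=2^j$.

Number the positions of $w^3w^*$ by $1,\dots,4\ell$, modulo $4\ell$. Call $i$ good if positions $i$ and $i+\ell$ carry the same letter. Positions $1,\dots,2\ell$ are good, while $2\ell+1$ and $4\ell$ are not. So there is exactly one run of $2\ell$ consecutive good positions, and it spells $ww$. Hence the cyclic word determines $w$.\done

\stmt{Lemma 5} Let $X$ be a finite-dimensional complex inner product space and $\psi\in X$. Let $r$ be the orthogonal reflection negating $\psi$, with $r=1$ if $\psi=0$. Let $L$ be unitary on $X$, and put $R=rL^{-1}r$. Then the operators given by any two words of $T_j$ are conjugate by a unitary operator fixing $\psi$.

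\stmt{Proof} Write $w\approx w'$ for conjugacy by a unitary operator fixing $\psi$. Every unitary $u$ has an orthonormal eigenbasis in which $\psi$ has real coordinates. Complex conjugation in that basis is an antiunitary involution $C_u$ with $C_u\psi=\psi$ and $C_uuC_u=u^{-1}$.

The map $C_L$ commutes with $r$, so $C_LRC_L=R^{-1}$. Therefore $C_LwC_L=(w^{\rev})^{-1}$ for every word $w$. The unitary operator $C_LC_w$ now shows that
$$w\approx w^{\rev}.$$
Moreover $w^*=rw^{-1}r$, and a unitary operator fixing $\psi$ commutes with $r$. If such an operator conjugates $w$ to $w'$, it therefore conjugates $w^*$ to $w'^*$.

Suppose that $S_j$ is closed under reversal and that all its words are equivalent. Then the words $www^*w$, $w\in S_j$, are all equivalent. Their reverses are exactly the words $ww^*ww$, $w\in S_j$. So $S_{j+1}$ has the same two properties, and by induction they hold for all $j$. The words $w^3w^*$, $w\in S_j$, are then equivalent as well.\done

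\subsection{Facts on pseudo-Anosov maps}

Collapse the boundary of the disc to an extra puncture, so that $B_n$ modulo its centre is a finite-index subgroup of the mapping class group of a sphere with $n+1$ punctures. Subdiscs below contain at least three punctures. Two subdiscs {\bf overlap} if their boundaries cannot be isotoped apart. They {\bf fill} if no essential curve can be isotoped off both. Two pseudo-Anosov maps are {\bf independent} if they have no common fixed point in the space $\mathcal{PML}$ of projective measured laminations. We use the following results.

\begin{itemize}
\item[(A)] \cite{Iv,MP,MM} For $m\geq5$, a non-central normal subgroup of $B_m$ contains a pseudo-Anosov braid, and every $B_m$-orbit in $\mathcal{PML}$ is dense. Two pseudo-Anosov maps that are not independent have the same pair of fixed points and generate a virtually cyclic group. A pseudo-Anosov map has positive translation length on the curve complex.

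\item[(B)] \cite[Theorem 1.1 and Section 6]{CLM} Let $f_1,\dots,f_k$ be supported on pairwise overlapping subdiscs $E_1,\dots,E_k$, with $f_i$ pseudo-Anosov on $E_i$. For all large $M$, the mapping classes $f_i^M$ freely generate a free group. If $E_i,E_j$ fill, then $f_i^Mf_j^{\pm M}$ is pseudo-Anosov.

\item[(C)] \cite[Theorems 1.1 and 1.4]{FM} Large powers of two independent pseudo-Anosov maps freely generate a convex cocompact group $H$. All non-trivial elements of such an $H$ are pseudo-Anosov, and their Teichm\"uller axes lie within a uniform distance of one $H$-orbit.
\end{itemize}

The results in (C) are proved in \cite{FM} also for closed hyperbolic orbifolds, and we may regard our punctures as cone points. See also \cite{KL}. The next lemma is a standard consequence.

\stmt{Lemma 6} For $H$ as in (C), there is an integer $N$ such that each conjugacy class of the mapping class group contains at most $N$ conjugacy classes of $H$.

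\stmt{Proof} Suppose that the axes lie within distance $\rho$ of the orbit $Ho$. Let $N$ be the number of mapping classes that move $o$ by at most $2\rho$. It is finite by proper discontinuity.

Let $w_1,\dots,w_k\in H\setminus\{1\}$ be pairwise non-conjugate in $H$, with $f_iw_if_i^{-1}=w$ for all $i$. The cosets $f_iH$ are distinct. Choose $p$ on the axis of $w$. Then $f_i^{-1}p$ lies on the axis of $w_i$, so some element of $f_iH$ sends $o$ to within $\rho$ of $p$. At most $N$ mapping classes do this, so $k\leq N$.\done

\subsection{Pseudo-Anosov braids of rank two}

We write $[f,g]=fgf^{-1}g^{-1}$.

\stmt{Lemma 7} Let $I,J$ be linked, $f\in K_I$ and $g\in K_J$. Then the image of $[f,g]-1$ lies in the span of $(f-1)\phi_I$ and $(g-1)\phi_J$.

\stmt{Proof} By Lemma 1, $g-1$ has image in $V_J$, and $f-1$ factors through the orthogonal projection to $V_I$. By Lemma 2, this projection maps $V_J$ into $\C\phi_I$. So $(f-1)(g-1)$ has image in $\C(f-1)\phi_I$. Likewise $(g-1)(f-1)$ has image in $\C(g-1)\phi_J$. The difference of these two products is $fg-gf$, and $[f,g]-1=(fg-gf)(gf)^{-1}$.\done

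\stmt{Proposition 1} Let $n=2l\geq12$, with $a$ and $\lambda$ as in Lemma 3. There are braids $L,R\in K_n$ with $R=aL^{-1}a^{-1}$, and a subspace $X\subset V$, such that:
\begin{itemize}
\item[(i)] the mapping classes of $L$ and $R$ freely generate a group $H$ as in (C);
\item[(ii)] $X$ is $a$-invariant and contains $(L-1)V$ and $(R-1)V$;
\item[(iii)] the $\lambda$-eigenspace of $a$ in $X$ has dimension at most one.
\end{itemize}

\stmt{Proof} Let $I=\{1,2,3,l+1,l+2,l+3\}$ and let $J$ be its complement. These sets are linked, and each has at least six elements. The discs $D_I$ and $D_J$ cross like a plus sign, and they fill. The rotation $a$ preserves both discs, so it normalizes $K_I$ and $K_J$. It also preserves $V_I$, on which $F_I=F$. By Lemma 3 and unitarity,
\begin{equation}\label{phi}
a\phi_I=\lambda\phi_I.
\end{equation}

{\it Step 1: an element of $K_I$ inverted by $a$.} By (A), $K_I$ contains a braid $h$ that is pseudo-Anosov on $D_I$. The rotation $a$ moves the curve around $p_1,p_2$, so its fixed set in $\mathcal{PML}(D_I)$ is a proper closed subset. Since orbits are dense, we may conjugate $h$ in $B_I$ so that $h$ and $\tilde h=aha^{-1}$ have different attracting laminations.

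For large $M$, the braid $b=h^M\tilde h^{-M}\in K_I$ is pseudo-Anosov on $D_I$. If $h,\tilde h$ are independent, this follows from (C). Otherwise $h$ and $\tilde h^{-1}$ stretch the same filling lamination, and so does $b$. As $a^2$ is central,
\begin{equation}\label{inv}
aba^{-1}=b^{-1}.
\end{equation}

{\it Step 2: three overlapping discs.} In the same way choose $h'\in K_J$, pseudo-Anosov on $D_J$, such that $h'$ and $ah'a^{-1}$ have different attracting laminations. Put $c=h'^M$ and $\tilde c=aca^{-1}$, for a new large $M$.

The subsurface projection of $\partial D_I$ to $D_J$ is the multicurve $\gamma$ surrounding the two blocks of $J$. The projections of $c\,\partial D_I$ and $\tilde c\,\partial D_I$ are $c\gamma$ and $\tilde c\gamma$. As $M\to\infty$, these converge to different laminations, and their distances from $\gamma$ in the curve complex of $D_J$ tend to infinity. So for large $M$ the discs $D_I$, $cD_I$ and $\tilde cD_I$ are pairwise non-isotopic. They contain the same punctures, so they pairwise overlap.

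Also $D_I$ and $cD_I$ fill. Indeed, an essential curve disjoint from both would have non-empty projection to $D_J$. That projection would be at bounded distance from both $\gamma$ and $c\gamma$, which is impossible for large $M$.

{\it Step 3: the braids $L$ and $R$.} Put $b_1=b$, $b_2=cbc^{-1}$ and $b_3=\tilde cb\tilde c^{-1}$. Replace $b$ by a large power, which preserves (\ref{inv}). By (B), the mapping classes $b_1^2,b_2^2,b_3^2$ then freely generate a free group, and $b_1^2b_2^{-2}=[b^2,c]$ is pseudo-Anosov. Set
$$L_0=b^{-1}[b^2,c]\,b=b_1b_2^{-2}b_1,\qquad R_0=aL_0^{-1}a^{-1}=b_1b_3^{-2}b_1,$$
where the last equality uses (\ref{inv}). Both braids are pseudo-Anosov and lie in $K_n$. Conjugation by $b$ takes them to $b_1^2b_2^{-2}$ and $b_1^2b_3^{-2}$. So they generate a free group of rank two, and they are independent by (A). By (C), suitable powers $L=L_0^M$ and $R=R_0^M$ satisfy (i).

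{\it Step 4: the subspace $X$.} By Lemma 7, the image of $L_0-1$, and hence that of $L-1$, lies in the span of
$$x=(b-b^{-1})\phi_I\qquad\text{and}\qquad y=b^{-1}(c-1)\phi_J.$$
Equations (\ref{phi}) and (\ref{inv}) give $ax=-\lambda x$. Let $X$ be the span of $x$, $y$ and $ay$. It is $a$-invariant because $a^2=\lambda^2$, and (ii) follows. The projection $(1+\lambda^{-1}a)/2$ onto the $\lambda$-eigenspace maps $X$ onto the span of $y+\lambda^{-1}ay$. This gives (iii).\done

\section{The index of the image}

Let $\Gamma_n\subset GL_{\binom n2}(\Lambda)$ be the group of matrices that preserve Budney's form. It contains the image of $B_n$ and the scalars $\pm q^it^j$.

\stmt{Theorem 2} For $n\geq5$, the subgroup generated by the image of $B_n$ and the scalars has infinite index in $\Gamma_n$.

\stmt{Proof} Let $P$ be the orthogonal projection onto the $(-q)$-eigenspace of $\sigma_1$. For $k\geq3$, formula (\ref{LK}) shows that this eigenspace contains
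$$w_k=v_{2,k}-v_{1,k}+\frac{1-q}{1+sq}\,v_{1,2}.$$
The projection $P$ kills $v_{1,2}$ and all $v_{j,k}$ with $j\geq3$. From $Pw_k=w_k$ and $Pv_{2,k}=P\sigma_1v_{1,k}=-qPv_{1,k}$ we obtain
\begin{equation}\label{P}
Pv_{1,k}=-\frac{w_k}{1+q},\qquad Pv_{2,k}=\frac{q\,w_k}{1+q}.
\end{equation}
The braid $u=(\sigma_3\sigma_4)^6$ commutes with $\sigma_1$, hence with $P$. So
$$\varepsilon=1+(u-1)P$$
is unitary, with inverse $1+(u^{-1}-1)P$.

We claim that $\varepsilon^{\pm1}$ has entries in $\Z[q^{\pm1}]$. By (\ref{LK}), the $\sigma_i$ with $i\geq3$ act on $w_3,\dots,w_n$ by the Burau matrices. Write
$$(u^{\pm1}-1)w_k=\sum_m \alpha_{mk}w_m,\qquad \alpha_{mk}\in\Z[q^{\pm1}].$$
Burau matrices have column sums $1$, so $\sum_m\alpha_{mk}=0$. The right side is therefore $\sum_m\alpha_{mk}(v_{2,m}-v_{1,m})$. At $q=-1$, the non-trivial $3\times3$ block of the Burau matrix of $\sigma_3\sigma_4$ has characteristic polynomial $(z-1)(z^2-z+1)$, so it has order six. Hence $1+q$ divides every $\alpha_{mk}$. The claim now follows from (\ref{P}). Since $q,t$ are algebraically independent, $\varepsilon\in\Gamma_n$.

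Suppose that $\varepsilon^k=\pm q^it^jf$ for a braid $f$. Only one power of $t$ occurs in the matrix of $f$, so $f$ is a power of $\Delta$ by Theorem 1(b). Then $\varepsilon^{2k}$ is a scalar. It fixes $v_{1,2}$, so it is the identity. But its determinant on the span of $w_3,\dots,w_n$ is $q^{24k}$, so $k=0$. Thus the powers of $\varepsilon$ lie in distinct cosets.\done

\section{Unitary conjugacy classes}

\stmt{Theorem 3} Let $n\geq3$ and $j\geq0$. Substitute $L=\sigma_1$ and $R=\sigma_2^{-1}$ in the words of $T_j$. The resulting $2^j$ braids, of length $4^{j+1}$, are pairwise non-conjugate in $B_n$, and their matrices are all conjugate in $U(V)$. For $n=3$ they are pseudo-Anosov.

\stmt{Proof} By Lemma 1 with $I=\{1,2,3\}$, the composition factors of $V$ as a $B_3$-module have dimension at most three. So $V$ is an orthogonal sum of irreducible $B_3$-modules $X$ of dimension at most three.

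Let $A=\sigma_1\sigma_2\sigma_1$, so that $R=AL^{-1}A^{-1}$. Since $A^2$ is central in $B_3$, it acts on $X$ as a scalar $\mu^2$. One of $\pm\mu$ has multiplicity at most one as an eigenvalue of $A$ on $X$. Thus $A|_X$ is a scalar multiple of an operator $r$ as in Lemma 5. Applying that lemma to each summand shows that the braids are conjugate in $U(V)$.

The standard map $B_3\to PSL_2(\Z)$ sends $L$ and $R$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. It is classical that positive words containing both letters give hyperbolic elements, and that two such elements are conjugate only if the words are cyclic permutations of each other. So our braids are pseudo-Anosov in $B_3$, and by Lemma 4 they are pairwise non-conjugate there.

Each of them permutes $\{1,2,3\}$ by a $3$-cycle. This is immediate for the words of $T_0$ and $S_1$. If $w$ induces a $3$-cycle, then $w^*=Aw^{-1}A^{-1}$ induces the same one, and so does any product of four factors $w$ or $w^*$. The assertion follows by induction.

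A braid in $B_n$ that conjugates one of our braids to another must therefore preserve $\{1,2,3\}$. Deleting the other strands would give a conjugacy in $B_3$.\done

Budney's examples close up to one knot with its two orientations. The families above cannot be explained in this way.

\stmt{Corollary 1} There are arbitrarily large isospectral families of $3$-braids whose closures are pairwise distinct as unoriented knots.

\stmt{Proof} The braids of Theorem 3 close up to knots when $n=3$. By the classification theorem of Birman and Menasco \cite{BM}, an oriented knot is the closure of at most three conjugacy classes of $3$-braids. So at least $2^j/6$ unoriented knots occur.\done

\stmt{Theorem 4} Let $n=12$, $n=14$ or $n\geq16$. Then $B_n$ contains arbitrarily large families of pairwise non-conjugate pseudo-Anosov braids whose matrices are all conjugate in $U(V)$.

\stmt{Proof} First let $n\geq12$ be even. Take $L,R,H,X$ from Proposition 1, and regard $T_j$ as a set of braids. Let $\psi$, possibly zero, span the $\lambda$-eigenspace of $a$ in $X$. Then $a|_X=-\lambda r$, with $r$ as in Lemma 5. By (ii) and unitarity, $L$ and $R$ preserve $X$ and fix $X^\perp$ pointwise.

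For $w,w'\in T_j$, Lemma 5 gives a unitary operator $Q$ on $X$ that fixes $\psi$ and conjugates $w|_X$ to $w'|_X$. Extended by the identity on $X^\perp$, it conjugates $w$ to $w'$. By Lemma 4, the words of $T_j$ are pairwise non-conjugate in the free group $H$. They are pseudo-Anosov by (C), and by Lemma 6 they represent at least $2^j/N$ conjugacy classes of $B_n$. Here $N$ does not depend on $j$, so this settles the even case.

Now let $n\geq17$, and consider the linked sets
$$I=\{1,\dots,6\}\cup\{8,\dots,13\},\qquad J=\{7\}\cup\{14,\dots,n\}.$$
Transport the data for $B_{12}$ by $c_I$. This gives $L,R\in K_I$, $a\in B_I$ and $\psi\in X\subset V_I$. By Lemma 1, $L$ and $R$ fix the whole orthogonal complement of $X$ in $V$. So $w,w'\in T_j$ are again conjugated by a unitary operator $Q$ of $V$ that fixes $\psi$ and $X^\perp$ pointwise. Thus $Q-1$ has image in $X^-=X\cap\psi^\perp$ and vanishes on $(X^-)^\perp$.

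By (\ref{shift}), the functional $F$ for $B_{12}$ becomes $F_I$, so $F_I\circ a=\lambda F_I$. Since $a=-\lambda$ on $X^-$, the functional $F_I$ vanishes there. Lemma 2 then gives $X^-\perp V_J$.

As $|J|\geq5$, there is a braid $z\in K_J$ that is pseudo-Anosov on $D_J$. By Lemma 1, $z-1$ has image in $V_J$ and vanishes on $V_J^\perp$. Hence $(Q-1)(z-1)=0=(z-1)(Q-1)$, and $Q$ commutes with $z$. For each $M\geq1$, the braids
$$w^Mz^M\qquad(w\in T_j)$$
are therefore conjugate in $U(V)$. The discs $D_I,D_J$ overlap and fill, and each $w\in T_j$ is pseudo-Anosov on $D_I$. By (B) we may choose $M$, depending on $j$, so that all these braids are pseudo-Anosov.

It remains to count conjugacy classes. All these braids are pure. Deleting the strands in $J$ is a homomorphism from the pure braid group to $B_{12}$, and it sends $w^Mz^M$ to $w^M$. Roots are unique in a free group, so the $w^M$ are pairwise non-conjugate in $H$. By Lemma 6, our braids represent at least $2^j/N$ conjugacy classes of the pure braid group. That group has index $n!$, so they represent at least $2^j/(N\,n!)$ conjugacy classes of $B_n$.\done

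The last statement shows that Theorems 3 and 4 cannot be strengthened to infinite families. It is a direct combination of Theorem 1(b) with standard Garside theory (compare \cite{LL}), and is included only for that purpose.

\stmt{Proposition 2} A conjugacy class of $U(V)$ contains the images of only finitely many conjugacy classes of $B_n$.

\stmt{Proof} Fix a characteristic polynomial $\chi$ over $\Lambda$, and let $f$ be a braid with that polynomial. Use the $t$-adic valuation on an algebraic closure of $\mathbf{Q}(q)((t))$. By Lemma 3 there is an integer $p$, depending only on $\chi$, such that all eigenvalues of $g=\Delta^{2p}f$ have positive valuation. The powers of the matrix of $g$ then tend to zero $t$-adically. By Theorem 1(b), $g^k$ is a positive braid for some $k\geq1$.

Let $x=1\wedge g\wedge\dots\wedge g^{k-1}$, the meet being taken for $\preceq$. Since $x\preceq1\preceq g^k$, we have
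$$x\preceq g\wedge\dots\wedge g^k=gx.$$
So $x^{-1}gx$ is positive. Its length is the exponent sum of $g$, which is determined by $\chi$ because $\det\sigma_i=s(-q)^n$. There are only finitely many positive braids of a given length.\done

\begin{thebibliography}{99}

\bibitem{Bi1} S. Bigelow, The Burau representation is not faithful for $n=5$, {\it Geom. Topol.} {\bf 3} (1999) 397--404.

\bibitem{Bi2} S. Bigelow, Braid groups are linear, {\it J. Amer. Math. Soc.} {\bf 14} (2001) 471--486.

\bibitem{BTW} L. Billera, H. Thomas and S. van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, {\it Adv. Math.} {\bf 204} (2006) 204--240.

\bibitem{BM} J. Birman and W. Menasco, Studying links via closed braids III: classifying links which are closed 3-braids, {\it Pacific J. Math.} {\bf 161} (1993) 25--113.

\bibitem{Bu} R. Budney, On the image of the Lawrence-Krammer representation, {\it J. Knot Theory Ramifications} {\bf 14} (2005) 773--789.

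\bibitem{CLM} M. Clay, C. Leininger and J. Mangahas, The geometry of right-angled Artin subgroups of mapping class groups, {\it Groups Geom. Dyn.} {\bf 6} (2012) 249--278.

\bibitem{FM} B. Farb and L. Mosher, Convex cocompact subgroups of mapping class groups, {\it Geom. Topol.} {\bf 6} (2002) 91--152.

\bibitem{Ho} R. Horowitz, Characters of free groups represented in the two-dimensional special linear group, {\it Comm. Pure Appl. Math.} {\bf 25} (1972) 635--649.

\bibitem{Iv} N. Ivanov, {\it Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{KL} R. Kent and C. Leininger, Shadows of mapping class groups: capturing convex cocompactness, {\it Geom. Funct. Anal.} {\bf 18} (2008) 1270--1325.

\bibitem{Kr} D. Krammer, Braid groups are linear, {\it Ann. of Math.} {\bf 155} (2002) 131--156.

\bibitem{LL} E.-K. Lee and S.-J. Lee, Translation numbers in a Garside group are rational with uniformly bounded denominators, {\it J. Pure Appl. Algebra} {\bf 211} (2007) 732--743.

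\bibitem{Ma} I. Marin, Sur les repr\'esentations de Krammer g\'en\'eriques, arXiv:math/0504143.

\bibitem{MM} H. Masur and Y. Minsky, Geometry of the complex of curves I: hyperbolicity, {\it Invent. Math.} {\bf 138} (1999) 103--149.

\bibitem{MP} J. McCarthy and A. Papadopoulos, Dynamics on Thurston's sphere of projective measured foliations, {\it Comment. Math. Helv.} {\bf 64} (1989) 133--166.

\bibitem{Sa} N. Salter, Linear-central filtrations and the image of the Burau representation, arXiv:1903.11209.

\bibitem{So} W. T. Song, The Lawrence-Krammer representation is unitary, arXiv:math/0202214.

\bibitem{St} A. Stoimenow, The density of Lawrence-Krammer and non-conjugate braid representations of links, arXiv:0809.0033.

\end{thebibliography}

\end{document}
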